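\documentclass[fleqn,a4paper,12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\numberwithin{equation}{section}

\begin{document}

\begin{center}
\Large{\textbf{Iterated intersections of Magnus subgroups and sharp embedding theorems for cyclically presented groups}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

In a one-relator group with cyclically reduced relator, a set of generators that misses some letter of the relator is a basis of a free subgroup. This is the Freiheitssatz \cite{M}, and such subgroups are called \textit{Magnus subgroups}. Two Magnus subgroups have \textit{exceptional intersection} if their intersection is larger than the subgroup generated by their common generators. Collins \cite{C} and Howie \cite{Ho} have described how this can happen.

Fix $k\geq 1$ and a cyclically reduced word $w=w(x_0,\ldots,x_k)$ in which both $x_0$ and $x_k$ occur, and write $w_i=w(x_i,\ldots,x_{i+k})$. We ask when the one-relator groups $H_i=\langle x_i,\ldots,x_{i+k}\mid w_i\rangle$ embed in the \textit{cyclically presented group}
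\[
G_n(w)=\langle x_0,\ldots,x_{n-1}\mid w_0,\ldots,w_{n-1}\rangle \qquad (\text{subscripts mod } n).
\]
Throughout, `embeds' refers to the natural map, which reduces subscripts mod $n$.

To describe what is known we use the group
\[
K=\langle x_i\ (i\in\mathbb{Z})\mid w_i\ (i\in\mathbb{Z})\rangle
\]
and its automorphism $\theta\colon x_i\mapsto x_{i+1}$. By the Freiheitssatz, $K$ is the stem product of the groups $H_i$, where $H_{i-1}$ and $H_i$ are amalgamated over the free group $A_i=\langle x_i,\ldots,x_{i+k-1}\rangle$. For $j\geq1$ the subgroup generated by $H_0,\ldots,H_{j-1}$ is therefore
\[
K_j=\langle x_0,\ldots,x_{j+k-1}\mid w_0,\ldots,w_{j-1}\rangle .
\]
Inside $K$ put
\[
D_j=A_0\cap A_1\cap\ldots\cap A_j \quad (j\geq 0), \qquad D=\bigcap_{i\in\mathbb{Z}}A_i .
\]

Edjvet and Howie \cite[Theorem 1.1]{EH}, extending an argument of Higman \cite{Hi}, proved that the $H_i$ embed in $G_n(w)$ if $D_k=1$ and $n\geq 4k$. They raised the question of lowering $4k$, and pointed out that Higman's presentations of the trivial group rule out any bound below $3k+1$. They also obtained the bound $2k+2t$ for the words that they call $t$-pure \cite[Theorem 1.3]{EH}. Such a word omits no $t$ consecutive generators, and several pairs of its Magnus subgroups, including $A_0,A_1$, are required not to have exceptional intersection. A Freiheitssatz for cyclic presentations is also the subject of a note by Juh\'asz \cite{J}; we have not been able to consult it, and it may overlap with special cases of what follows. Iterated intersections of conjugates of Magnus subgroups have since been studied, for other purposes, by Linton \cite{L}.

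We will show that $3k+1$ is the correct bound, and will replace the hypothesis $D_k=1$ by one that is necessary as well as sufficient. Define the \textit{depth} $m$ of $w$ to be the least $j\geq 0$ such that $D_j=D$, and the \textit{period} $d$ of $w$ to be the order of the restriction of $\theta$ to $D$. Either may be infinite. The following theorem makes no further assumption on $w$.

\medskip
\textbf{Theorem 1.1} \quad \textit{Let $w$ have depth $m$ and period $d$.}
\begin{enumerate}
\item[(a)] \textit{If $H_0$, or merely $A_0$, embeds in $G_n(w)$, then $m$ and $d$ are finite, $n\geq m$ and $d$ divides $n$.}
\item[(b)] \textit{If $m$ and $d$ are finite, $n\geq 3m+1$ and $d$ divides $n$, then $K_{n-2m}$ embeds in $G_n(w)$. Consequently every $H_i$ embeds, and $G_n(w)$ is infinite.}
\end{enumerate}

So $H_0$ embeds in some $G_n(w)$ if and only if $m$ and $d$ are finite, and it embeds for all large $n$ if and only if $m$ is finite and $d=1$. Under the hypothesis of Edjvet and Howie the theorem reads as follows.

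\medskip
\textbf{Corollary 1.2} \quad \textit{Suppose that $D_k=1$, as is the case when $A_0$ and $A_1$ do not have exceptional intersection in $H_0$. Then for all $n\geq 3k+1$ the group}
\[
\langle x_0,\ldots,x_{n-k-1}\mid w_0,\ldots,w_{n-2k-1}\rangle ,
\]
\textit{and hence every $H_i$, embeds in $G_n(w)$.}

\medskip
Indeed, if $D_k=1$ then $d=1$, and $m=k$ because $x_{k-1}\in D_{k-1}$. In the non-exceptional case induction gives $D_j=\langle x_j,\ldots,x_{k-1}\rangle$ for $j\leq k$, so that $D_k=1$, as in \cite{EH}.

Both of the numbers $3m+1$ and $n-2m$ in Theorem 1.1(b) are best possible for every $m\geq1$, already in the setting of Corollary 1.2 (see 5.1). Moreover the depth cannot be replaced by any function of $k$ (see 5.2). The proof also determines the identities among the relators. Note that $D$ is free, being a subgroup of $A_0$.

\medskip
\textbf{Theorem 1.3} \quad \textit{Assume the hypotheses of Theorem 1.1(b), and that $w$ is not a proper power. Let $Y$ be the presentation complex of $G=G_n(w)$. Then $\pi_2(Y)$ is a free $\mathbb{Z}G$-module whose rank is that of $D$. Thus $G$ is torsion-free, of cohomological dimension at most $3$, and $Y$ is aspherical if and only if $D=1$.}

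\medskip
Our last theorem concerns the range $2k<n\leq 3k$ and needs two more definitions. Given a cyclic word $v$ in $x_0,\ldots,x_k$, list the occurrences of $x_0^{\pm1}$ and $x_k^{\pm1}$ in cyclic order, and let $\sigma(v)$ be the number of times that the subscript changes. The \textit{girth} of $w$ is the least value of $\sigma(v)$ over the non-empty cyclically reduced words $v$ that are trivial in $H_0$. Next let $S$ be the set of subscripts occurring in $w$, and put $\Delta=\{j-i : i,j\in S,\ i<j\}$.

\medskip
\textbf{Theorem 1.4} \quad \textit{Let $n\geq 2k+1$. Every $H_i$ embeds in $G_n(w)$ provided that either}
\begin{enumerate}
\item[(a)] \textit{$w$ has girth at least $6$; or}
\item[(b)] \textit{$A_0$ and $A_1$ do not have exceptional intersection in $H_0$, and $n$ is not a sum of three elements of $\Delta$ (repetitions allowed).}
\end{enumerate}

\textbf{Corollary 1.5} \quad \textit{If $w=u^q$ with $q\geq3$, then every $H_i$ embeds in $G_n(w)$ for all $n\geq 2k+1$.}

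\medskip
The bound $2k+1$ is again best possible. It is smaller than $2k+2t$ for every $t\geq 1$, but the hypotheses are different, and Theorem 1.4 does not contain the theorem of \cite{EH} on $t$-pure words.

The proof in \cite{EH} splits $G_n(w)$ as an amalgam of two stem products, each of which needs $2k$ relators. We instead kill the $n$th power of the stable letter in an HNN extension of $H_0$. Small cancellation over HNN extensions goes back to Sacerdote and Schupp \cite{SS}, and the usual condition $C'(1/6)$ would require $n$ to be about $6m$. But our relator is positive, so its pictures are bipartite, and the classical $C(4)$--$T(4)$ count \cite[Chapter V]{LS} applies. The girth is modelled on the syllable-length conditions that Pride \cite{P} used for relators involving two generators.

Sections 2, 3 and 4 contain the proofs of the three theorems. The examples are collected in Section 5.

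\section{Proof of Theorem 1.1}

\textbf{Proof of Theorem 1.1(a)} \quad Let $g\in D_n$. Then $g$ and $\theta^{-n}(g)$ both lie in $A_0$, and they have the same image in $G_n(w)$. Hence $\theta^n(g)=g$. Since $g$ lies in $A_0,\ldots,A_n$, applying powers of $\theta^n$ shows that it lies in every $A_i$. So $D_n=D$, and $\theta^n$ is the identity on $D$. $\Box$

\medskip
For the rest of this section and in the next, assume that $m$ and $d$ are finite, that $n\geq 3m+1$ and that $d$ divides $n$. Write $G=G_n(w)$. The semidirect product of $K$ by $\theta$ is the HNN extension
\[
\Gamma=K\rtimes\langle s\rangle=\langle H_0,s\mid sx_is^{-1}=x_{i+1}\ (0\leq i<k)\rangle .
\]
Let $\mathcal{R}$ be the set of conjugates of $s^n$ in $\Gamma$, and let $N$ be the subgroup that they generate. Then $\Gamma/N=G\rtimes\mathbb{Z}_n$, and the kernel of $K\to G$ is $K\cap N$.

Let $T$ be the Bass--Serre tree of the HNN extension \cite{Se}. Its vertices are the cosets $gH_0$ and its edges are the cosets $gA_0$ ($g\in\Gamma$), the edge $gA_0$ being directed from $gs^{-1}H_0$ to $gH_0$. The \textit{level} of $gA_0$ is the exponent sum of $s$ in $g$. Thus $\Gamma$ preserves directions, $K$ preserves levels, and $N$ preserves levels mod $n$.

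The vertices $v_i=s^iH_0$ and the edges $e_i=s^iA_0$ have stabilisers $H_i$ and $A_i$ respectively. They form a directed line $L$, the axis of $s$. The axis of any $r\in\mathcal{R}$ is a translate of $L$. It is therefore a directed line with exactly one edge of each level, and $r$ moves it forward through $n$ edges.

\medskip
\textbf{Lemma 2.1} \quad \textit{If the axes of $r,r'\in\mathcal{R}$ have at least $m+1$ edges in common, then $r=r'$.}

\textit{Proof}. After conjugating we have $r=s^n$ and $r'=gs^ng^{-1}$, and we may take $g\in K$ because $\Gamma=K\langle s\rangle$. The intersection $L\cap gL$ is connected, so it contains $e_i,\ldots,e_{i+m}$ for some $i$. The only edge of $gL$ of level $j$ is $ge_j$. Hence $g$ fixes $e_i,\ldots,e_{i+m}$, that is, $g\in\theta^i(D_m)=D$. As $d$ divides $n$, it follows that $g$ commutes with $s^n$. $\Box$

\medskip
In a plane graph, possibly with multiple edges, a \textit{band} is a non-empty sequence of distinct edges in which each two consecutive edges form the boundary of a bounded $2$-sided face.

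\medskip
\textbf{Lemma 2.2} \quad \textit{Let $\Lambda$ be a non-empty finite connected bipartite plane graph. Suppose that every vertex has degree at least $2m+1$, and that every vertex not on the unbounded face has degree at least $3m+1$. Then $\Lambda$ has a band of $m+1$ edges.}

\textit{Proof}. If $m=0$ any edge will do. Suppose that $m\geq1$ and that every band has at most $m$ edges. A band cannot close up into a cycle of bounded $2$-sided faces, since these faces would fill the whole sphere. So the maximal bands partition the edges. Replace each maximal band by one of its edges. The resulting graph is connected and bipartite, and has no bounded $2$-sided face, so each bounded face has at least $4$ sides. All its vertices have degree at least $3$, and those not on the unbounded face have degree at least $4$.

Let this graph have $V$ vertices, $E$ edges and $F$ bounded faces, and let $B$ of the vertices lie on the unbounded face. That face has at least $B$ sides, so
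\[
2E\geq 4V-B \qquad\text{and}\qquad 2E\geq 4F+B .
\]
Adding gives $E\geq V+F$, whereas $V-E+F=1$. $\Box$

\medskip
\textbf{Proposition 2.3} \quad \textit{Suppose that $h=r_1^{\varepsilon_1}\cdots r_p^{\varepsilon_p}$ lies in $K_{n-2m}$, where $p\geq1$, $r_i\in\mathcal{R}$ and $\varepsilon_i=\pm1$. Then there are indices $i\neq j$ such that $\varepsilon_i=-\varepsilon_j$, the elements $r_i$ and $r_j$ are conjugate in $N$, and $h$ is a product, in some order, of $N$-conjugates of the other $p-2$ factors.}

\textit{Proof}. Let $\Sigma$ be a closed disc in the plane with $p$ holes. Denote its outer boundary by $C_0$ and the boundaries of the holes by $C_1,\ldots,C_p$, all oriented anticlockwise. With a base point on $C_0$, the free group $\pi_1(\Sigma)$ has a basis $c_1,\ldots,c_p$ such that $c_i$ is freely homotopic to $C_i$ and $c_1\cdots c_p$ is represented by $C_0$. Define $\rho\colon\pi_1(\Sigma)\to N$ by $\rho(c_i)=r_i^{\varepsilon_i}$.

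We construct a $\rho$-equivariant map $f$ from the universal cover $\widetilde{\Sigma}$ to $T$, starting on the boundary. For $i\geq1$, map the boundary line stabilised by $c_i$ homeomorphically and equivariantly onto the axis of $r_i$. To deal with $C_0$, let $T'$ be the union of the $K_{n-2m}$-translates of the segment $[v_0,v_{n-2m-1}]$. It is connected, because $K_{n-2m}$ is generated by the stabilisers of the vertices of this segment, and the levels of its edges lie in $\{1,\ldots,n-2m-1\}$. Map the boundary line stabilised by $c_1\cdots c_p$ equivariantly into $T'$, sending a fundamental interval to the geodesic from $v_0$ to $hv_0$. Equivariance now determines $f$ on the whole boundary. Since $\pi_1(\Sigma)$ acts freely and $T$ is contractible, $f$ extends equivariantly over $\widetilde{\Sigma}$, and we may take it to be transverse to the midpoints of the edges of $T$.

The preimage of these midpoints projects to a finite collection of disjoint arcs and closed curves, properly embedded in $\Sigma$. We ignore the closed curves. Each arc inherits from $T$ a transverse direction and a level mod $n$. For $i\geq1$ there are exactly $n$ ends of arcs on $C_i$, one of each level. Their transverse directions all run anticlockwise along $C_i$ if $\varepsilon_i=1$, and all run clockwise if $\varepsilon_i=-1$. This has two consequences.
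\begin{enumerate}
\item[(1)] If an arc joins $C_i$ to $C_j$ with $i,j\geq1$, then $\varepsilon_i=-\varepsilon_j$. For as one travels along the arc, the anticlockwise direction of $C_i$ points to the left at the start, while that of $C_j$ points to the right at the finish.
\item[(2)] At most $n-2m-1$ arcs join a given $C_i$ ($i\geq1$) to $C_0$. For these arcs have distinct levels, and at most $n-2m-1$ levels occur on $C_0$.
\end{enumerate}

Form the plane graph whose vertices are the holes and whose edges are the arcs that do not meet $C_0$. Choose an innermost component $\Lambda$, so that the bounded faces of $\Lambda$ contain no holes. By (1), $\Lambda$ is bipartite. By (2), its vertices have degree at least $2m+1$. A vertex that is not on the unbounded face of $\Lambda$ is not joined to $C_0$, and so has degree $n\geq3m+1$. Lemma 2.2 now gives a band of $m+1$ arcs, joining $C_i$ to $C_j$ say, and $\varepsilon_i=-\varepsilon_j$.

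The arcs of the band and the faces between them form a simply connected subset of $\Sigma$. Lift it to $\widetilde{\Sigma}$. The lift joins boundary lines $\widetilde{C}_i$ and $\widetilde{C}_j$, whose stabilisers are generated by conjugates $c_i'$ of $c_i$ and $c_j'$ of $c_j$. Each lifted arc is mapped by $f$ to a single midpoint, and these $m+1$ midpoints are distinct because $f$ is injective on $\widetilde{C}_i$. So the lines $f(\widetilde{C}_i)$ and $f(\widetilde{C}_j)$ share $m+1$ edges. They are the axes of $\rho(c_i')^{\varepsilon_i}$ and $\rho(c_j')^{\varepsilon_j}$, which are $N$-conjugates of $r_i$ and $r_j$. By Lemma 2.1 these two elements are equal. Thus $r_i$ and $r_j$ are conjugate in $N$, and $\rho(c_i'c_j')=1$.

Finally, take a regular neighbourhood of the union of $C_i$, $C_j$ and one arc of the band. It is cut off by a simple closed curve that is freely homotopic to $c_i'c_j'$, and so is killed by $\rho$. Replacing the neighbourhood by a disc gives a disc $\Sigma'$ with $p-2$ holes, and $\rho$ induces a homomorphism $\pi_1(\Sigma')\to N$. In $\pi_1(\Sigma')$ the loop $C_0$ is a product of conjugates of the boundaries of the remaining holes. This gives the required expression for $h$. $\Box$

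\medskip
\textbf{Proof of Theorem 1.1(b)} \quad Write $h\in K_{n-2m}\cap N$ as a product of as few elements of $\mathcal{R}^{\pm1}$ as possible. By Proposition 2.3 the product is empty, so $h=1$. Hence $K_{n-2m}$ embeds in $G$. Since $n-2m\geq1$, this group contains $H_0$, and the statement for $H_i$ follows by cyclic symmetry. In particular $G$ contains the infinite group $A_0$. $\Box$

\section{Proof of Theorem 1.3}

We begin with the abelianisation of $N$. For $g\in K$ let $\bar g$ be its image in $G$. By Theorem 1.1 we may regard $D$ as a subgroup of $G$.

\medskip
\textbf{Lemma 3.1} \quad \textit{There is an isomorphism $N^{\mathrm{ab}}\to\mathbb{Z}[G/D]$ which, for each $g\in K$, sends the class of $gs^ng^{-1}$ to the coset $\bar gD$.}

\textit{Proof}. Apply Proposition 2.3 repeatedly with $h=1$. It shows that in any relation $r_1^{\varepsilon_1}\cdots r_p^{\varepsilon_p}=1$ the exponents belonging to each $N$-conjugacy class in $\mathcal{R}$ sum to zero. Hence $N^{\mathrm{ab}}$ is free abelian on the set of these classes.

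An element of $K$ that commutes with $s^n$ preserves $L$ as well as levels, so it fixes every $e_i$ and lies in $D$. Conversely $D$ commutes with $s^n$. The centraliser of $s^n$ in $\Gamma$ is therefore $D\langle s\rangle$. It follows that for $g,g'\in K$ the elements $gs^ng^{-1}$ and $g's^ng'^{-1}$ are conjugate in $N$ if and only if $g'\in NgD\langle s\rangle$. Passing to $\Gamma/N=G\rtimes\mathbb{Z}_n$, this says that $\bar g'\in\bar gD$. $\Box$

\medskip
\textbf{Proof of Theorem 1.3} \quad We use the standard passage between a cyclic presentation and its shift extension; compare \cite{B}. Putting $x=x_0$ gives
\[
\Gamma=\langle x,s\mid W\rangle, \qquad W=w(x,sxs^{-1},\ldots,s^kxs^{-k}).
\]
A root of $W$ in the free group on $x,s$ lies in the normal closure of $x$, which is free on the elements $s^ixs^{-i}$. So $W$ is not a proper power, because $w$ is not. The presentation complex $X$ of $\langle x,s\mid W\rangle$ is therefore aspherical, by Lyndon's theorem on one-relator presentations whose relator is not a proper power \cite{Ly} (see also \cite[Section III.11]{LS}).

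Let $X_N$ be the covering of $X$ with fundamental group $N$. The normal subgroup $N$ meets $H_0$ trivially by Theorem 1.1, so it acts freely on $T$ and is a free group. Hence $H_2(X_N;\mathbb{Z})=0$.

The vertex set of $X_N$ is $G\rtimes\mathbb{Z}_n$. The edges labelled $s$ form a disjoint union $\Omega$ of circles of length $n$, one through each element of $G$, so $H_1(\Omega;\mathbb{Z})\cong\mathbb{Z}G$. Collapse each circle to a point. The $x$-edge starting at $\bar gs^i$ becomes an edge from $\bar g$ to $\bar gx_i$, and the $2$-cell based at $\bar gs^i$ becomes a $2$-cell whose boundary reads $w_i$ from $\bar g$. The result is thus the universal cover $\widetilde{Y}$ of $Y$. Comparing cellular chains, and then using the exact sequence of the pair $(X_N,\Omega)$, we obtain isomorphisms of $\mathbb{Z}G$-modules
\[
\pi_2(Y)\cong H_2(\widetilde{Y};\mathbb{Z})\cong H_2(X_N,\Omega;\mathbb{Z})\cong\ker\big(H_1(\Omega;\mathbb{Z})\to N^{\mathrm{ab}}\big).
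\]
The circle through $\bar g$ represents $gs^ng^{-1}$. By Lemma 3.1, then,
\[
\pi_2(Y)\cong\ker\big(\mathbb{Z}G\to\mathbb{Z}[G/D]\big)\cong\mathbb{Z}G\otimes_{\mathbb{Z}D}I_D ,
\]
where $I_D$ is the augmentation ideal of $\mathbb{Z}D$. As $D$ is a free group, $I_D$ is a free $\mathbb{Z}D$-module of the same rank. This proves the statements about $\pi_2(Y)$ and asphericity. The chain complex of $\widetilde{Y}$, extended by $\pi_2(Y)$ in degree $3$, is a free resolution of $\mathbb{Z}$. So $G$ has cohomological dimension at most $3$, and is torsion-free. $\Box$

\section{Proof of Theorem 1.4}

The girth of $w$ is even, and is positive by the Freiheitssatz. If it equals $2$, then there is a cyclically reduced word $v'v''$, trivial in $H_0$, such that $v'$ involves $x_0$ but not $x_k$, and $v''$ does not involve $x_0$. In that case $v'$ lies in $A_0\cap A_1$ but not in $\langle x_1,\ldots,x_{k-1}\rangle$. So under hypothesis (b) the girth is at least $4$.

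In this section $n\geq2k+1$ and subscripts are read mod $n$. For $i\in\mathbb{Z}_n$, let $R_i$ be the set of non-empty cyclically reduced words in the letters $x_{i+j}$ ($j\in S$) that are trivial in $H_i$. The union $R$ of the $R_i$ is a set of defining relators for $G_n(w)$. The \textit{area} of a word that is trivial in $G_n(w)$ is the least number of conjugates of elements of $R$ whose product is freely equal to it.

Suppose that $H_0$ does not embed. Among the words in $x_0,\ldots,x_k$ that are trivial in $G_n(w)$ but not in $H_0$, choose a cyclically reduced one, $v$, of least area $p$. By cyclic symmetry we have, for every $i$:
\begin{equation}\label{min}
\text{a word in } x_i,\ldots,x_{i+k} \text{ of area less than } p \text{ is trivial in } H_i .
\end{equation}
Take a van Kampen diagram for $v$ over $R$ with $p$ bounded faces \cite[Section V.1]{LS}. Give each bounded face a \textit{type} $i$ such that its label is in $R_i$, and give the unbounded face type $0$.

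\medskip
\textbf{Lemma 4.1} \quad \textit{The two sides of each edge belong to faces of different types.}

\textit{Proof}. Suppose that both sides of an edge $e$ have type $i$. If they belong to distinct bounded faces, delete $e$. The label of the merged face is freely trivial or conjugate to an element of $R_i$, so $v$ has area less than $p$, a contradiction. If one belongs to a bounded face and the other to the unbounded face, then $i=0$. Deleting $e$ gives a diagram with $p-1$ bounded faces whose boundary label is a word in $x_0,\ldots,x_k$ conjugate to $v$ in $H_0$. This contradicts (\ref{min}).

Otherwise both sides of $e$ belong to the same face, and deleting $e$ leaves two components. A cyclic permutation of the label of that face has the form $yv_1y^{-1}v_2$, where $y$ is the label of $e$ and $v_1,v_2$ are read along the two components. Both $v_1$ and $v_2$ are non-empty and reduced, so neither component is a tree.

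If the face is unbounded, then each component has fewer than $p$ bounded faces. By (\ref{min}), $v_1$ and $v_2$ are trivial in $H_0$, and so is $v$, a contradiction. If the face is bounded, then it surrounds one of the components, say the one carrying $v_1$. This component has between $1$ and $p-1$ bounded faces. By (\ref{min}), $v_1$ is trivial in $H_i$, and hence so is $v_2$. Deleting this component together with $e$ shows that $v$ has area less than $p$, again a contradiction. $\Box$

\medskip
\textbf{Proof of Theorem 1.4} \quad A side of an edge has \textit{position} $j\in\{0,\ldots,k\}$ if it belongs to a face of type $i$ and the edge is labelled $x_{i+j}$. By Lemma 4.1 the two sides of an edge have different positions. Call the side with the larger position \textit{high} and the other \textit{low}, and call the difference of the positions the \textit{step} of the edge. The step lies in $\{1,\ldots,k\}$, and it lies in $\Delta$ if both faces are bounded. Crossing an edge from its high side to its low side increases the type by the step, mod $n$.

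Call a corner of a face a \textit{switch} if one of its two sides is high and the other low. A side of position $0$ is low and a side of position $k$ is high. So the number of switches in a bounded face is at least the girth of $w$.

Now walk round a vertex, crossing its edges in turn, each either from high to low or from low to high. The kind of crossing changes exactly at the corners that are not switches, so there is an even number of such corners at the vertex. If there are none, then the sum of the steps at the vertex is a positive multiple of $n$. Since $n>2k$, the vertex then has degree at least $3$, and if it has degree $3$ the sum is exactly $n$. In case (b) this last possibility forces one of the three corners to belong to the unbounded face.

Assign the angle $\alpha$ to each switch of a bounded face, where $\alpha=2\pi/3$ in case (a) and $\alpha=\pi/2$ in case (b). Assign the angle $\pi$ to all other corners, including every corner of the unbounded face. By the previous paragraph the angles at each vertex sum to at least $2\pi$. Euler's formula for the sphere gives
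\[
\sum_{\text{vertices}}\Big(2\pi-\sum\text{angles}\Big)+\sum_{\text{faces}}\Big(2\pi-\sum(\pi-\text{angle})\Big)=4\pi .
\]
Each vertex contributes at most $0$. So does each bounded face, since it has at least $6$ switches in case (a) and at least $4$ in case (b). The unbounded face contributes $2\pi$. This contradiction shows that $H_0$ embeds, and hence so does every $H_i$. $\Box$

\medskip
\textbf{Proof of Corollary 1.5} \quad We use Gurevich's form of Newman's spelling theorem (\cite{G}; see also \cite{HP}). It states that for $u$ cyclically reduced and $q\geq 2$, a non-empty reduced word in the normal closure of $u^q$ has a subword $U^{q-1}U_1$, where $U$ is a cyclic permutation of $u^{\pm1}$ and $U_1$ is an initial segment of $U$ involving every generator that occurs in $u$. Both $U$ and $U_1$ involve $x_0$ and $x_k$, and the same one of these letters comes first in each. So $w=u^q$ has girth at least $2q\geq6$, and Theorem 1.4(a) applies. $\Box$

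\section{Concluding remarks}

\subsection{}
The numerical bounds are sharp for every $k$.

Let $w=x_0^{-1}x_kx_0x_k^{-2}$. Then $H_0$ is the free product of a free group and the Baumslag--Solitar group $\langle x_0,x_k\mid w\rangle$, in which $\langle x_0\rangle\cap\langle x_k\rangle=1$. So $A_0$ and $A_1$ do not have exceptional intersection, $m=k$ and $d=1$. As noted in \cite{EH}, the group $G_{3k}(w)$ is trivial by \cite{Hi}. Hence $3m+1$ cannot be replaced by $3m$ in Theorem 1.1(b), and the condition on $n$ in Theorem 1.4(b) cannot be dropped. For this word $\Delta=\{k\}$, so $n=3k$ is the only value above $2k$ for which $H_0$ fails to embed.

The commutator $w=[x_0,x_k]$ also has $m=k$ and $d=1$. For $n\geq3k+1$ the element $[x_{n-k},x_0]$ of the right-angled Artin group $K_{n-2k+1}$ is non-trivial, but it is a relator of $G_n(w)$. So $K_{n-2m}$ cannot be replaced by $K_{n-2m+1}$.

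Lastly, let $w=(x_0x_k^2)^q$. The relator $(x_kx_0^2)^q$ of $G_{2k}(w)$ is non-trivial in $H_0$, as is seen from a homomorphism $H_0\to\mathbb{Z}$ with $x_0\mapsto-2$ and $x_k\mapsto1$. So Theorem 1.4 and Corollary 1.5 fail for $n=2k$.

\subsection{}
There are words with $k=2$, $D=1$ and arbitrarily large finite depth. Let $r\geq1$, $M=2^r$ and
\[
w=x_1^Mx_0^3x_1^{-M}x_2^{-2}.
\]
We claim that $D_{2r+1}\neq1$ and $D_{2r+4}=1$. By Theorem 1.1, $H_0$ then embeds in $G_n(w)$ for all $n\geq6r+13$, but for no $n\leq2r+1$. None of these words satisfies the hypothesis $D_k=1$ of \cite{EH}.

Write $a=x_0$, $b=x_1$ and $A=A_0$. The group $H_0$ is the amalgam of $A_0$ and $A_1$ over $\langle x_1,x_1^Mx_0^3x_1^{-M}\rangle=\langle x_1,x_2^2\rangle$. So for $g\in A$ we have $\theta(g)\in A$ if and only if $g\in\langle a,b^2\rangle$. Embed $A$ in $\mathbb{Q}\ast\mathbb{Q}$ by allowing rational exponents, and define automorphisms $\psi$ and $\phi$ of this group by
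\[
\psi(a^\mu)=b^\mu,\qquad \psi(b^\mu)=a^{3\mu/2},\qquad \phi(g)=b^M\psi(g)b^{-M}.
\]
For $g\in A$ we have $\phi(g)\in A$ if and only if $g\in\langle a,b^2\rangle$, and then $\phi(g)=\theta(g)$. Therefore $\theta^{-j}(D_j)$ consists of the elements $g$ for which $g,\phi(g),\ldots,\phi^j(g)$ all lie in $A$.

Put $c_i=\psi^i(b^M)$ for $i\in\mathbb{Z}$, so that $c_{2l-1}=a^{M(3/2)^l}$ and $c_{2l}=b^{M(3/2)^l}$. Thus $c_i\in A$ exactly when $-1\leq i\leq2r$. For $i\geq0$ we have $\phi^i(g)=u_i\psi^i(g)u_i^{-1}$, where $u_i=c_0c_1\cdots c_{i-1}$. In particular $\phi^i(a^M)=u_ic_{i-1}u_i^{-1}\in A$ for $0\leq i\leq2r+1$, and so $D_{2r+1}\neq1$.

Now let $j=2r+4$, and let $e$ be the base edge of the Bass--Serre tree of $\mathbb{Q}\ast\mathbb{Q}$. The groups $A$ and $\phi^j(A)$ preserve the subtrees $Ae$ and $u_j\psi^j(A)e$ respectively. The edges $e,u_1e,\ldots,u_je$ form a geodesic. The edge $u_{j-2}e$ is not in the first subtree, because $c_{2r+1}\notin A$. It is not in the second, because $\psi^{-j}(u_{j-2}^{-1}u_j)=c_{-2}c_{-1}\notin A$. So it separates the two subtrees, and any element preserving both must fix it. Edge stabilisers are trivial, so $A\cap\phi^j(A)=1$ and $D_j=1$.

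\subsection{}
Theorem 1.1 also applies to words for which no $D_j$ is trivial. Let $p,q\geq2$ and
\[
w=(x_0^{-p}x_1^p)^q\,x_1\,(x_2^{-p}x_1^p)^q .
\]
Write $a=x_0$, $b=x_1$, $y=a^{-p}b^p$ and $z=y^q$. The relation $w=1$ says that $\theta(z)=zb$. As in 5.2, $H_0$ is an amalgam of $A_0$ and $A_1$, which gives $A_0\cap A_1=\langle b,z\rangle$ and $A_{-1}\cap A_0=\langle a,z\rangle$. The intersection of these two groups lies in $\langle a^p,b\rangle\cap\langle a,b^p\rangle=\langle a^p,y\rangle$, and equals $\langle a^p,y^q\rangle\cap\langle a^py,y^q\rangle$.

We compute with pullbacks of Stallings graphs \cite{St}. Over the basis $a^p,y$, the based component of the pullback consists of two $y$-cycles of length $q$ joined by one edge. Hence
\[
A_{-1}\cap A_0\cap A_1=\langle z,a^pza^{-p}\rangle, \qquad\text{where } a^pza^{-p}=b^pzb^{-p}.
\]
Applying $\theta$ gives $D_2=\langle zb,b^pzb^{1-p}\rangle$. Over the basis $b,z$, the based component of the pullback for these two groups of rank $2$ is a single circuit, with label $\lambda=b^pzb^{-p}z^{-1}$. So $A_{-1}\cap\ldots\cap A_2=\langle\lambda\rangle$. Since also $\lambda=a^pza^{-p}z^{-1}$, we find that $\theta(\lambda)=\lambda$.

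Thus $D_3=D=\langle\lambda\rangle$, $m=3$ and $d=1$. For every $n\geq10$ the group $G=G_n(w)$ contains $H_0$ and is torsion-free, and $\pi_2(Y)\cong\mathbb{Z}G$.

\subsection{}
One-relator theory enters Section 2 only in showing that $\Gamma$ is an HNN extension. The same proof applies to any HNN extension $\langle H,s\mid sAs^{-1}=B\rangle$. If $n\geq3m+1$ and $s^n$ centralises $\bigcap_{i=0}^m s^iAs^{-i}$, then $H$ embeds in the quotient by the normal closure of $s^n$.

\subsection{}
Once $m$ and $d$ are known, Theorem 1.1 decides whether $H_0$ embeds in $G_n(w)$ for every $n$ except the multiples of $d$ with $m\leq n\leq3m$. We have no general criterion in that range, and we do not know whether finiteness of the depth can be decided algorithmically.

\end{document}
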